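\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Ca}{\operatorname{card}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}[section]

\begin{document}
\title[A short proof of Madani's theorem]{A short proof of Madani's theorem on the Hebey--Vaugon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Madani proved the Hebey--Vaugon conjecture when the Weyl tensor vanishes to order at most $15$ at a point of a minimal orbit, and later for every order up to $(n-6)/2$. We give a short proof of both results. The coordinates are chosen by an orthogonal projection in a finite-dimensional space of polynomials. In these coordinates, T.~Aubin's radial test function works without any correction term.
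\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq3$, with scalar curvature $R_g$ and Weyl tensor $W_g$, and $G$ is a group of isometries of $g$. The equivariant Yamabe problem asks for a minimizer of
$$J(g')=\frac{\int_MR_{g'}\,\di v_{g'}}{\bigl(\int_M\di v_{g'}\bigr)^{\frac{n-2}{n}}}$$
in the set $[g]^G$ of $G$-invariant metrics conformal to $g$. We write $O_G(P)$ for the orbit of a point $P$, $\omega_n$ for the volume of the unit sphere $S_n$, and
$$\Lambda=n(n-1)\omega_n^{2/n},\qquad \omega(P)=\inf\{i\geq 0:\ \nabla^iW_g(P)\neq0\}\in\mathbb N\cup\{+\infty\}.$$
An orbit is \emph{minimal} if no orbit has fewer points. E.~Hebey and M.~Vaugon \cite{HV} reduced the existence of a minimizer to the following statement.

\medskip

\paragraph{\textsc{Hebey--Vaugon conjecture}}\emph{Unless $(M,g)$ is conformal to the round sphere and $G$ has a fixed point,}
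\begin{equation}\label{HVI}
\inf_{g'\in[g]^G}J(g')<\Lambda\,\bigl(\inf_{Q\in M}\Ca O_G(Q)\bigr)^{2/n}.
\end{equation}

\medskip

There is nothing to prove when all orbits are infinite. Otherwise the conjecture splits into a local case, $\omega(P)\leq(n-6)/2$, and a global case, which was treated in \cite{HV} by means of the positive mass theorem.

\begin{theorem}[E.~Hebey and M.~Vaugon]\label{HV theorem}
The conjecture is true if $\omega(P)>(n-6)/2$ at some point $P$ whose orbit is finite and minimal.
\end{theorem}

They also settled the local case for $\omega(P)\leq2$. The rest of the local case is due to F.~Madani \cite{Mad1,Mad2}, and our purpose is to give a simpler proof of his results.

\medskip

\paragraph{\textbf{Main theorem}}\emph{Let $P\in M$ have a finite orbit.}
\begin{enumerate}
\item \emph{If $\omega(P)\leq(n-6)/2$, then $\inf_{g'\in[g]^G}J(g')<\Lambda\,(\Ca O_G(P))^{2/n}$.}
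\item \emph{If the orbit of $P$ is minimal, then the Hebey--Vaugon conjecture is true for $(M,g)$ and $G$, whatever the value of $\omega(P)$. In particular, it is true when $\omega(P)\leq15$, and when the leading part of $R_g$ at $P$ has degree at least $\omega(P)+1$.}
\end{enumerate}

\begin{remarks}
\begin{enumerate}
\item The last sentence of item (2) is the main theorem of \cite{Mad1}. Item (1) is the main result of \cite{Mad2}.
\item We prove item (1) from first principles. To pass to item (2), we quote Theorem \ref{HV theorem} for $\omega(P)>(n-6)/2$, exactly as \cite{Mad1,Mad2} do. In that range, and only there, item (2) shares their dependence on the positive mass theorem (see \cite{SY,Wit}, and \cite{BW} and its references for arbitrary dimension).
\end{enumerate}
\end{remarks}

The known proofs of the local case start from conformal normal coordinates \cite{LP,HV} and from the function used by T.~Aubin \cite{Aub},
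\begin{equation}\label{bubble}
u_\e(x)=\Bigl(\frac{\e}{\e^2+r^2}\Bigr)^{\frac{n-2}{2}},\qquad r=|x|,
\end{equation}
to which a correction is added. In \cite{Mad1} the correction is built from the spherical harmonics of the leading part of $R_g$, and the range $\omega(P)\leq15$ comes out of a computer calculation. The note \cite{Mad2} removes this calculation by observing that each harmonic is invariant under the stabilizer of $P$, but it keeps the other estimates of \cite{Mad1}. Both papers depend on a theorem of T.~Aubin \cite{Aub2} on the sign of the spherical means of $R_g$, whose detailed proof \cite{Mad3} goes through $27$ types of contractions of derivatives of the curvature. Without a group action, S.~Brendle \cite{Bre} obtained the local inequality in another way. His correction comes from a solution of an elliptic system for the conformal Killing operator, weighted by $u_\e$, and the sign comes from a sum-of-squares identity and a coercivity estimate; see also M.~Khuri, F.~Marques and R.~Schoen \cite{KMS}.

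We leave $u_\e$ uncorrected and give up normal coordinates. In any chart, the metric can be divided by a function so that its determinant is $1$. The energy of $u_\e$ is then governed by a quadratic form $\mathcal Q$ in the first nonconstant Taylor term $H$ of the metric (Section \ref{computation}). We show that $\mathcal Q(H)<0$ if $H$ is orthogonal, in $L^2(S_{n-1})$, to the terms produced by changes of coordinates (Section \ref{sign}). An orthogonal projection achieves this condition, and it respects the symmetries automatically (Section \ref{proof}). The argument is the same for all $n$ and all $\omega(P)\leq (n-6)/2$. It uses neither conformal normal coordinates nor the theorem of \cite{Aub2}, and no differential equation has to be solved.

Several ingredients are borrowed. The form $e^h$ of the metric, with $h$ trace-free, and the cancellation of the terms linear in $h$ are used in \cite{Bre}. The idea of removing the image of the conformal Killing operator underlies both that paper and the classical study of the second variation of $J$ at the round sphere \cite{Sch}. What appears to be new is that a finite-dimensional projection is enough and makes the correction unnecessary. This is the content of Lemma \ref{key}.

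\section{Computation of the Yamabe functional when $\det g=1$}\label{computation}

Put $a=4(n-1)/(n-2)$ and
$$E_g(\psi)=\int\bigl(a|\nabla\psi|_g^2+R_g\psi^2\bigr)\di v_g,\qquad I_g(\psi)=E_g(\psi)\Bigl(\int|\psi|^{\frac{2n}{n-2}}\di v_g\Bigr)^{-\frac{n-2}{n}}.$$
For a positive function $\rho$ we have the usual rules
\begin{equation}\label{conf}
J(\rho^{\frac4{n-2}}g)=I_g(\rho),\qquad I_{\rho^{4/(n-2)}g}(\psi)=I_g(\rho\psi).
\end{equation}
For the Euclidean metric $\mathcal E$ on $\mathbb R^n$, the two integrals in $I_{\mathcal E}(u_\e)$ do not depend on $\e$, and $I_{\mathcal E}(u_\e)=\Lambda$.

In this section and the next we work in $\mathbb R^n$. Norms are Euclidean, repeated indices are summed, $B_\delta$ is the ball of radius $\delta$ about $0$, and $\int_S$ denotes integration over the unit sphere $S=S_{n-1}$. Fix an integer $k\geq2$ and set
$$N=n+2k.$$
Let $\mathcal H_k$ be the space of trace-free symmetric matrices whose entries are homogeneous polynomials of degree $k$. For $H\in\mathcal H_k$, define
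\begin{equation}\label{Q}
\mathcal Q(H)=\int_S\Bigl(2(N-2)|H|^2+2\,\partial_lH_{ij}\,\partial_iH_{lj}-|\partial H|^2\Bigr).
\end{equation}
Our test function is $w_\e=\chi u_\e$, where $\chi\geq0$ is a fixed smooth radial function, equal to $1$ on $B_\delta$ and compactly supported in $B_{2\delta}$.

\begin{lemma}\label{expansion}
Let $\hat g=e^h$ be a smooth metric on $B_{2\delta}$, where $h$ is symmetric and trace-free, and $h=H+O(r^{k+1})$ with $H\in\mathcal H_k$ and $2\leq k\leq(n-2)/2$. Then, as $\e\to0$,
$$I_{\hat g}(w_\e)=\Lambda+c_n\bigl(\mathcal Q(H)+o(1)\bigr)A_\e,\qquad A_\e=\int_0^\delta u_\e^2\,r^{N-3}\di r,$$
where $c_n>0$ depends only on $n$.
\end{lemma}

\begin{proof}
We first identify the negligible terms. Since $2k\leq n-2$, monotone convergence gives $\e^{2-n}A_\e\to\int_0^\delta r^{2k+1-n}\di r=+\infty$. Moreover, for each $\eta\in(0,\delta)$, splitting the integral at $r=\eta$ gives $\int_0^\delta u_\e^2r^{N-2}\di r\leq\eta A_\e+C_\eta\e^{n-2}$. Hence
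\begin{equation}\label{errors}
\e^{n-2}=o(A_\e),\qquad\int_0^\delta u_\e^2\,r^{N-2}\di r=o(A_\e).
\end{equation}

As $\det\hat g=1$, we have $\di v_{\hat g}=\di x$, and the Christoffel symbols satisfy $\Gamma^p_{pi}=0$ and $\hat g^{ij}\Gamma^p_{ij}=-\partial_i\hat g^{ip}$. The Ricci tensor is thus $\partial_p\Gamma^p_{ij}-\Gamma^p_{iq}\Gamma^q_{jp}$. Taking its trace and using $\partial_p\hat g^{ij}=-\hat g^{qj}\Gamma^i_{pq}-\hat g^{iq}\Gamma^j_{pq}$, we get the classical formula
$$R_{\hat g}=-\partial_i\partial_j\hat g^{ij}+\hat g^{ij}\Gamma^p_{iq}\Gamma^q_{jp}.$$
After two integrations by parts,
$$E_{\hat g}(w_\e)-E_{\mathcal E}(w_\e)=\int\Bigl\{(\hat g^{ij}-\delta_{ij})\bigl(a\,\partial_iw_\e\partial_jw_\e-\partial_i\partial_j(w_\e^2)\bigr)+\hat g^{ij}\Gamma^p_{iq}\Gamma^q_{jp}\,w_\e^2\Bigr\}\di x.$$
The region $r\geq\delta$ contributes $O(\e^{n-2})$. On $B_\delta$ we have $w_\e=u_\e$, and differentiating \eqref{bubble} gives
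$$a\,\partial_iu_\e\partial_ju_\e-\partial_i\partial_j(u_\e^2)=\frac{2(n-2)u_\e^2}{\e^2+r^2}\,\delta_{ij}=-\frac{\partial_r(u_\e^2)}{r}\,\delta_{ij}.$$
So the first term involves only the trace of $\hat g^{-1}$. Because $\tr h=0$,
$$\tr e^{-h}-n=\tfrac12|H|^2+O(r^{2k+1}).$$
For the second term, write $2\Gamma^p_{iq}=\partial_iH_{pq}+(\partial_qH_{ip}-\partial_pH_{iq})+O(r^k)$. The first summand is symmetric in $p,q$ and the second is antisymmetric, so
\begin{align*}
4\hat g^{ij}\Gamma^p_{iq}\Gamma^q_{jp}&=|\partial H|^2-\sum_{i,p,q}(\partial_qH_{ip}-\partial_pH_{iq})^2+O(r^{2k-1})\\
&=2\,\partial_lH_{ij}\,\partial_iH_{lj}-|\partial H|^2+O(r^{2k-1}).
\end{align*}
We integrate in polar coordinates. Since $|\partial_r(u_\e^2)|\leq2(n-2)u_\e^2/r$, all the remainders are covered by \eqref{errors}, and
\begin{multline*}
E_{\hat g}(w_\e)-E_{\mathcal E}(w_\e)=-\frac12\int_0^\delta\partial_r(u_\e^2)\,r^{N-2}\di r\int_S|H|^2\\
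+\frac{A_\e}4\int_S\bigl(2\,\partial_lH_{ij}\,\partial_iH_{lj}-|\partial H|^2\bigr)+o(A_\e).
\end{multline*}
Now $-\int_0^\delta\partial_r(u_\e^2)r^{N-2}\di r=(N-2)A_\e+O(\e^{n-2})$, so the right side equals $\frac14\mathcal Q(H)A_\e+o(A_\e)$. Finally,
$$E_{\mathcal E}(w_\e)=E_{\mathcal E}(u_1)+O(\e^{n-2}),\qquad\int w_\e^{\frac{2n}{n-2}}\di x=\int_{\mathbb R^n}u_1^{\frac{2n}{n-2}}\di x+O(\e^n).$$
The lemma follows, with $c_n=\frac14\|u_1\|^{-2}_{2n/(n-2)}$.
\end{proof}

\section{T.~Aubin's inequality in reduced coordinates}\label{sign}

Let $\mathcal V_{k+1}$ be the space of vector fields on $\mathbb R^n$ whose components are homogeneous polynomials of degree $k+1$. We call $H\in\mathcal H_k$ \emph{reduced} if
\begin{equation}\label{reduced}
\int_SH_{ij}\,\partial_iV_j=0\qquad\text{for all }V\in\mathcal V_{k+1}.
\end{equation}

\begin{theorem}\label{local}
In the setting of Lemma \ref{expansion}, suppose that $H$ is reduced and nonzero. Then $I_{\hat g}(w_\e)<\Lambda$ for all small $\e>0$.
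\end{theorem}

This is immediate from Lemma \ref{expansion} and the next lemma.

\begin{lemma}\label{key}
If $k\geq2$ and $H\in\mathcal H_k$ is reduced, then $\mathcal Q(H)\leq-k^2\int_S|H|^2$.
\end{lemma}

\begin{proof}
1. \emph{A shorter expression for $\mathcal Q$.} If $F$ is a homogeneous polynomial vector field of degree $d$, the divergence theorem on the unit ball gives
\begin{equation}\label{stokes}
\int_S\dv F=(n+d-1)\int_S\langle F,x\rangle.
\end{equation}
Let $X=Hx\in\mathcal V_{k+1}$. Taking $F=HV$ and using \eqref{reduced}, we find that $r^2\dv H-NX$ is orthogonal in $L^2(S)$ to every $V\in\mathcal V_{k+1}$. This field itself belongs to $\mathcal V_{k+1}$, so
\begin{equation}\label{gauge}
\dv H=Nr^{-2}X.
\end{equation}
Next take $F_l=H_{ij}\partial_iH_{lj}$, which has degree $2k-1$. On $S$ we have, using \eqref{gauge},
$$\dv F=\partial_lH_{ij}\,\partial_iH_{lj}+NH_{ij}\partial_iX_j-2N|X|^2,\qquad\langle F,x\rangle=H_{ij}\partial_iX_j-|H|^2.$$
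The integral of $H_{ij}\partial_iX_j$ vanishes by \eqref{reduced}. Thus \eqref{stokes} reads
$$\int_S\partial_lH_{ij}\,\partial_iH_{lj}=2N\int_S|X|^2-(N-2)\int_S|H|^2.$$
By homogeneity, $|\partial H|^2=k^2|H|^2+|DH|^2$ on $S$, where $DH$ is the derivative of the matrix $H$ in the directions tangent to $S$. Substituting in \eqref{Q}, we obtain
$$\mathcal Q(H)=-k^2\int_S|H|^2+4N\int_S|X|^2-\int_S|DH|^2.$$
It remains to show that
\begin{equation}\label{goal}
\int_S|DH|^2\geq4N\int_S|X|^2.
\end{equation}

2. \emph{Radial and tangential parts.} Let $s$, $\nabla$ and $\dv_s$ be the metric, the connection and the divergence of $S$. Along $S$, write $X=fx+Y$ with $Y$ tangent to $S$, and let $T$ be the restriction of the bilinear form $H$ to the tangent spaces of $S$. Then
$$f=H(x,x),\qquad|X|^2=f^2+|Y|^2,\qquad\tr_sT=-f.$$
For tangent fields $e,v,v'$, the rules $\partial_ex=e$ and $\partial_ev=\nabla_ev-\langle e,v\rangle x$ give
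\begin{equation}\label{blocks}
\begin{aligned}
(\partial_eH)(x,x)&=\langle\nabla f-2Y,e\rangle,\\
(\partial_eH)(x,v)&=\langle\nabla_eY,v\rangle+f\langle e,v\rangle-T(e,v),\\
(\partial_eH)(v,v')&=(\nabla_eT)(v,v')+\langle e,v\rangle\langle Y,v'\rangle+\langle e,v'\rangle\langle Y,v\rangle.
\end{aligned}
\end{equation}
Take the trace of the last two lines in $e,v$, and recall that $\partial_rH=kH$ on $S$. This shows that $\dv H$ has normal component $\dv_sY+(n+k)f$ and tangential component $\dv_sT+(n+k)Y$. Hence \eqref{gauge} becomes
\begin{equation}\label{system}
\dv_sY=kf,\qquad\dv_sT=kY.
\end{equation}
In particular $\int_S\langle\nabla f,Y\rangle=-k\int_Sf^2$ and $\int_S\langle\nabla Y,T\rangle=-k\int_S|Y|^2$. Denote the three tensors in \eqref{blocks} by $D_1,D_2,D_3$. Expanding their squares and using these relations, we get
\begin{align*}
\int_S|D_1|^2&=\int_S\bigl(|\nabla f|^2+4kf^2+4|Y|^2\bigr),\\
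\int_S|D_2|^2&=\int_S\bigl(|\nabla Y|^2+|T|^2+(n+1+2k)f^2+2k|Y|^2\bigr),\\
\int_S|D_3|^2&=\int_S\bigl(|\nabla T|^2+(2n+4k)|Y|^2\bigr).
\end{align*}
Since $|DH|^2=|D_1|^2+2|D_2|^2+|D_3|^2$ and $4N=4n+8k$, it follows that
\begin{multline}\label{identity}
\int_S\bigl(|DH|^2-4N|X|^2\bigr)=\int_S\bigl(|\nabla f|^2-2(n-1)f^2\bigr)\\
+2\int_S\bigl(|\nabla Y|^2-(n-2)|Y|^2\bigr)+\int_S\bigl(|\nabla T|^2+2|T|^2\bigr).
\end{multline}

3. \emph{The Poincar\'e inequality.} The three lowest eigenvalues of the Laplacian of $S$ are $0$, $n-1$ and $2n$, and the first two eigenspaces consist of the constants and of the linear functions. By \eqref{system}, $\int_Sf=0$. A linear function $\ell$ satisfies $\nabla^2\ell=-\ell s$, so \eqref{system} also gives
$$k^2\int_Sf\ell=-k\int_S\langle Y,\nabla\ell\rangle=\int_S\langle T,\nabla^2\ell\rangle=\int_Sf\ell.$$
As $k\geq2$, all these integrals vanish. Therefore $f$ is orthogonal to the first two eigenspaces, and $\int_S|\nabla f|^2\geq2n\int_Sf^2$. Also, each Cartesian component $\langle Y,\nabla x^i\rangle$ of $Y$ has mean zero. Since $\partial_eY=\nabla_eY-\langle Y,e\rangle x$, summing the Poincar\'e inequalities of these components gives
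$$\int_S\bigl(|\nabla Y|^2+|Y|^2\bigr)\geq(n-1)\int_S|Y|^2.$$
The three integrals on the right of \eqref{identity} are thus nonnegative, which proves \eqref{goal}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $K\subset G$ be the stabilizer of $P$. We identify $T_PM$ isometrically with $\mathbb R^n$, on which $K$ acts by the orthogonal maps $\di\sigma_P$. By an \emph{equivariant chart} we mean a diffeomorphism $\Phi$ from a ball centered at $0$ onto a neighborhood of $P$ such that
$$\Phi(0)=P,\qquad\di\Phi_0=\mathrm{id},\qquad\Phi\circ\di\sigma_P=\sigma\circ\Phi\quad\text{for all }\sigma\in K.$$
In such a chart we write
$$\Phi^*g=\lambda\,e^h,\qquad\lambda=(\det\Phi^*g)^{1/n}.$$
Then $h$ is smooth, symmetric and trace-free. Both the function $\lambda$ and the tensor $h$ are $K$-invariant.

\begin{lemma}\label{chart}
If $\omega(P)$ is finite, there is an equivariant chart in which $h=H+O(r^{k+1})$, where $2\leq k\leq\omega(P)+2$ and $H\in\mathcal H_k$ is reduced and nonzero.
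\end{lemma}

\begin{proof}
The exponential map is an equivariant chart with $h=O(r^2)$. If $h=O(r^k)$ in some chart, with $k\geq2$, then the curvature of $e^h$ is $O(r^{k-2})$. By conformal invariance, so is $W_g$, and thus $k\leq\omega(P)+2$. We may therefore choose an equivariant chart $\Phi$ for which the vanishing order $k$ of $h$ at $0$ is as large as possible. Let $H_0\in\mathcal H_k$ be the leading Taylor term of $h$ in this chart.

Equip $\mathcal V_{k+1}$ and $\mathcal H_k$ with the scalar products of $L^2(S)$, and consider the conformal Killing operator
$$L:\mathcal V_{k+1}\to\mathcal H_k,\qquad(LV)_{ij}=\partial_iV_j+\partial_jV_i-\tfrac2n(\dv V)\delta_{ij}.$$
There is a unique $V\in(\ker L)^\perp$ such that $H=H_0+LV$ is orthogonal to the image of $L$. Since $H$ is symmetric and trace-free, this orthogonality is exactly \eqref{reduced}. The group $K$ preserves the scalar products, commutes with $L$ and fixes $H_0$. By uniqueness it fixes $V$.

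Consequently $\Psi(x)=x+V(x)$ commutes with $K$, and $\Phi\circ\Psi$ is an equivariant chart on a small ball. In this chart $g$ is conformal to
$$(\Psi^*e^h)_{ij}=\delta_{ij}+(H_0)_{ij}+\partial_iV_j+\partial_jV_i+O(r^{k+1}).$$
The new tensor $h$ is the trace-free part of the logarithm of this matrix, so it equals $H+O(r^{k+1})$. Finally $H\neq0$, because $k$ is maximal.
\end{proof}

\begin{proof}[\textbf{Proof of the main theorem}]
(1) Take the chart $\Phi$ of Lemma \ref{chart}. Then $2\leq k\leq\omega(P)+2\leq(n-2)/2$. Let $m=\Ca O_G(P)$, and let $\sigma_1,\dots,\sigma_m$ represent the cosets in $G/K$. Fix $\delta$ so small that $\Phi$ is defined on $B_{2\delta}$ and the sets $\sigma_i(\Phi(B_{2\delta}))$ are pairwise disjoint. The function
$$\varphi_\e=\bigl(\lambda^{-\frac{n-2}4}w_\e\bigr)\circ\Phi^{-1},$$
extended by zero to $M$, is smooth, nonnegative and $K$-invariant. By \eqref{conf} and Theorem \ref{local}, we can fix $\e$ such that
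$$I_g(\varphi_\e)=I_{e^h}(w_\e)<\Lambda.$$
The sum $\phi_\e=\sum_{i=1}^m\varphi_\e\circ\sigma_i^{-1}$ is $G$-invariant and its terms have disjoint supports. Hence
$$I_g(\phi_\e)=m^{2/n}I_g(\varphi_\e)<\Lambda\,m^{2/n}.$$
For a small constant $t>0$, the metric $g'=(\phi_\e+t)^{4/(n-2)}g$ belongs to $[g]^G$ and satisfies $J(g')=I_g(\phi_\e+t)<\Lambda\,m^{2/n}$.

(2) Suppose that the orbit of $P$ is minimal. If $\omega(P)\leq(n-6)/2$, the inequality just proved is \eqref{HVI}. If $\omega(P)>(n-6)/2$, Theorem \ref{HV theorem} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem{Aub2} T.~Aubin, \emph{Sur quelques probl\`emes de courbure scalaire}, J. Funct. Anal. \textbf{240} (2006), 269--289.

\bibitem{Bre} S.~Brendle, \emph{Convergence of the Yamabe flow in dimension 6 and higher}, Invent. Math. \textbf{170} (2007), 541--576.

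\bibitem{BW} S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, preprint (2026), arXiv:2604.08473.

\bibitem{HV} E.~Hebey and M.~Vaugon, \emph{Le probl\`eme de Yamabe \'equivariant}, Bull. Sci. Math. \textbf{117} (1993), 241--286.

\bibitem{KMS} M.~A. Khuri, F.~C. Marques and R.~M. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009), 143--196.

\bibitem{LP} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{Mad1} F.~Madani, \emph{Equivariant Yamabe problem and Hebey--Vaugon conjecture}, J. Funct. Anal. \textbf{258} (2010), 241--254; arXiv:0903.3357.

\bibitem{Mad2} F.~Madani, \emph{Hebey--Vaugon conjecture II}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 849--852; arXiv:1101.3689.

\bibitem{Mad3} F.~Madani, \emph{A detailed proof of a theorem of Aubin}, arXiv:1303.3460 (2013).

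\bibitem{Sch} R.~Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Topics in calculus of variations, Lecture Notes in Math., vol. 1365, Springer, 1989, pp.~120--154.

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{Wit} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
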